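\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\tmu}{\tilde{\boldsymbol{\mu}}}
\newcommand{\hmu}{\hat{\boldsymbol{\mu}}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}

\title{A short proof of the two-stage rates for the location and size\\
of the maximum of a regression function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Belitser, Ghosal and van Zanten estimate the location $\bmu$ and the size $M$
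of the maximum of an $\alpha$-smooth regression function by fitting a
polynomial on a grid of spacing $\delta_n$ around a preliminary estimator.
Their main theorem gives the rates $n^{-1/2}\delta_n^{-1}+\delta_n^{\alpha-1}$
for $\bmu$ and $n^{-1/2}+\delta_n^{\alpha}$ for $M$. We give a self-contained
proof of about one page. Least squares on the grid controls the values and the
slopes of the fitting error, and both rates then follow from a single
two-sided inequality for the fitted maximum. No matrix is inverted, and
neither the gradient nor the Hessian of the fit at its maximizer is examined.
The argument also weakens the hypotheses. The condition
$\sqrt n\,\delta_n^2\to\infty$ is dropped, and the preliminary estimator only
has to place $\bmu$ in the cube spanned by the grid with probability tending
to one.
\end{abstract}

\section{Introduction}\label{sec:intro}

An experimenter who tunes a process usually wants to know which setting gives
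the highest expected yield, and how high that yield is. The yield is an
unknown function $f$ on a compact convex set $D\subset\R^d$, and a budget of
$n$ runs produces the data
\begin{equation}\label{eq:model}
Y_k=f(\bx_k)+\xi_k,\qquad k=1,\ldots,n,
\end{equation}
with independent centered errors of variance at most $\sigma^2$. The two
quantities to be estimated are the maximizer $\bmu$ of $f$ and the value
$M=f(\bmu)$.

The attainable accuracy depends on how the points $\bx_k$ are selected. For
designs laid down in advance, kernel estimators of the peak were studied by
\citet{Muller1989} and \citet{FacerMuller2003}. If the points are drawn at
random and $f$ has smoothness $\alpha$, the optimal rate for $\bmu$ is
$n^{-(\alpha-1)/(2\alpha+d)}$; see \citet{AGT2022} for this setting and its
history. Sequential designs go back to \citet{KW1952} and \citet{Blum1954}.
They improve the optimal rate for $\bmu$ to $n^{-(\alpha-1)/(2\alpha)}$
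\citep{Chen1988,PT1990} and allow $M$ to be estimated at the rate $n^{-1/2}$
\citep{MP2007}.

\citet{BGZ2012}, referred to below as BGZ, showed that two stages of sampling
already give the sequential rates if $f$ is smooth enough. The first stage
supplies a rough location. The second samples a small grid around it, fits a
polynomial and maximizes the fit. Later work on sampling in a few stages
includes the M-estimation theory of \citet{MBM2014}, the Bayesian two-stage
method of \citet{YG2019}, and the bounds of \citet{Loginov2026} on the number
of rounds needed in convex problems. These papers deal with other procedures,
and for the estimator of BGZ the only proof we know is the original one.

That proof rests on seven lemmas and four auxiliary results. It estimates the
entries of the inverse Gram matrix and then each fitted coefficient. It shows
that the fitted maximizer is interior and that the fitted Hessian is
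invertible, solves the first-order equation for the location, and expands the
error in $M$ monomial by monomial.

We replace these steps by two observations about the difference $\Delta$
between the fitted polynomial and the Taylor polynomial of $f$ at $\bmu$.
First, $\Delta$ is an orthogonal projection of the noise plus the Taylor
remainder, so it is small on the grid. Since it is a polynomial, its values
and slopes are then controlled on the whole cube spanned by the grid. Second,
the estimators $\hmu$ and $\hat M$ satisfy
\[
\Delta(\bmu)\le \hat M-M\le \Delta(\hmu)-\lambda\|\hmu-\bmu\|^2
\]
for a constant $\lambda>0$. The bound on the values of $\Delta$ now gives the
rate for $M$, and the bound on its slopes gives the rate for $\bmu$. It makes
no difference whether the fit is concave or where in the cube it peaks.

The ingredients are known, and our contribution is to see that they suffice
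for this theorem. The comparison with the Taylor polynomial at $\bmu$ and the
fact that the grid determines polynomials are taken from BGZ. Their Lemma~7
also compares function values, though only to keep $\hmu$ away from the
boundary of the cube. Closest to our approach is \citet[Theorem~4.1]{YG2019},
where, for a spline posterior, the errors in $M$ and $\bmu$ are bounded by the
uniform errors in $f$ and its partial derivatives. Our bound for $\hat M$ is
their inequality for the maximum. For the location we use the classical
stability argument for a Lipschitz perturbation of a function with quadratic
growth \citep[Proposition~4.32]{BS2000}, which needs no first-order condition.
Norm inequalities on a grid are a standard tool for discrete least squares
\citep{CL2008}, and rescaling to a fixed cube is customary in local polynomial
estimation \citep[Section~1.6]{Tsybakov2009}. Our proof invokes none of these
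results; what it needs from them is proved below.

Section~\ref{sec:notation} fixes the notation and the conditions on $f$. The
estimator and the theorem are presented in Section~\ref{sec:procedure}, and
Section~\ref{sec:proofs} contains the proof.

\section{Notation and assumptions}\label{sec:notation}

We write $\|\cdot\|$ for the Euclidean norm, $B(\ba,R)$ for the closed ball
with center $\ba$ and radius $R$, and $C(\ba,R)=\ba+[-R,R]^d$. The Hessian of
$f$ is $Hf$, and $\lambda_{\max}$ denotes the largest eigenvalue. Limits are
taken as $n\to\infty$. As usual, $X_n=O_p(a_n)$ means that
$\limsup_n\Prob(|X_n|>ta_n)\to0$ as $t\to\infty$ (see Remark~\ref{rem:Op}),
and $X_n=o_p(a_n)$ means that $X_n/a_n\to0$ in probability.

Fix $\alpha>2$. Let $r\ge2$ be the largest integer strictly below $\alpha$,
and let $\mathcal P$ be the space of polynomials on $\R^d$ of total degree at
most $r$. In multi-index notation, the Taylor polynomial of $f$ at $\by$ is
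\[
T_{\by}(\bx)=\sum_{|\bi|\le r}\frac{\bD^{\bi}f(\by)}{\bi!}(\bx-\by)^{\bi}.
\]
The conditions on $f$ are those of BGZ.
\begin{itemize}
\item[(A1)] For some $\varepsilon,L>0$, the function $f$ is defined and $r$
times differentiable on $D^\varepsilon=\bigcup_{\bx\in D}B(\bx,\varepsilon)$,
and
\[
|f(\bx)-T_{\by}(\bx)|\le L\|\bx-\by\|^\alpha,\qquad \bx,\by\in D^\varepsilon.
\]
\item[(A2)] The maximum $M$ of $f$ over $D$ is attained at a single point
$\bmu$, this point is interior to $D$, and $\lambda_{\max}(Hf(\bmu))<0$.
\end{itemize}

Let $l$ be the least integer with $2l\ge r$, and put $J=\{-l,\ldots,l\}^d$.
For a function $v$ on a finite set $G$, write
\[
\|v\|_G=\Bigl(\frac1{|G|}\sum_{\bx\in G}v(\bx)^2\Bigr)^{1/2}.
\]

\section{The two-stage procedure and its rates}\label{sec:procedure}

The estimator of BGZ is computed as follows.
\begin{enumerate}
\item[(1)] Use $n_1$ observations, where $n_1/n\to\upsilon\in(0,1)$, to form a
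preliminary estimator $\tmu$. The way this is done plays no role below.
\item[(2)] Choose a localization parameter $\delta_n>0$ with $\delta_n\to0$,
and define the grid and the cube
\[
G_n=\tmu+\delta_nJ,\qquad C_n=C(\tmu,l\delta_n).
\]
With the budget arranged so that $n-n_1=n_3|J|$, take $n_3$ new observations
from \eqref{eq:model} at each grid point:
\[
Y_{\bj,k}=f(\tmu+\delta_n\bj)+\xi_{\bj,k},\qquad \bj\in J,\quad k=1,\ldots,n_3.
\]
Note that $n_3/n$ has a positive limit.
\item[(3)] Let $\hat f\in\mathcal P$ be the least squares fit to these new
observations. It is unique by Lemma~\ref{lem:grid} below.
\item[(4)] Let $\hmu$ be a maximizer of $\hat f$ over $C_n$, and put
$\hat M=\hat f(\hmu)$.
\end{enumerate}
Ties in step (4) may be broken in any measurable way. If the grid leaves
$D^\varepsilon$, the estimators may be defined arbitrarily.

\begin{theorem}\label{thm:main}
Assume \textup{(A1)} and \textup{(A2)}. Let $\delta_n\to0$ and suppose that
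\begin{equation}\label{eq:cover}
\Prob(\bmu\in C_n)\to1.
\end{equation}
Then
\[
\|\hmu-\bmu\|=O_p\bigl(n^{-1/2}\delta_n^{-1}+\delta_n^{\alpha-1}\bigr),
\qquad
\hat M-M=O_p\bigl(n^{-1/2}+\delta_n^{\alpha}\bigr).
\]
\end{theorem}

Theorem~1 of BGZ draws the same conclusions from the assumptions
$\|\tmu-\bmu\|=o_p(\delta_n)$ and $\sqrt n\,\delta_n^2\to\infty$. The first of
these implies \eqref{eq:cover}, because $C_n\supset B(\tmu,l\delta_n)$. Their
theorem is therefore contained in Theorem~\ref{thm:main}.

The two terms in each rate are equal when $\delta_n=n^{-1/(2\alpha)}$, and
this choice gives the optimal sequential rates, as in Corollary~1 of BGZ.

\begin{corollary}\label{cor:rates}
Assume \textup{(A1)}, \textup{(A2)} and
$\|\tmu-\bmu\|=o_p(n^{-1/(2\alpha)})$. With $\delta_n=n^{-1/(2\alpha)}$,
\[
\|\hmu-\bmu\|=O_p\bigl(n^{-(\alpha-1)/(2\alpha)}\bigr),\qquad
\hat M-M=O_p\bigl(n^{-1/2}\bigr).
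\]
\end{corollary}

A preliminary estimator with rate $n^{-(\alpha-1)/(2\alpha+d)}$ qualifies when
$2\alpha(\alpha-1)>2\alpha+d$, that is, when $\alpha>1+\sqrt{1+d/2}$. For
smaller $\alpha>2$, BGZ reach the same rates by repeating steps (2)--(4) and
applying the theorem at each stage.

\begin{remark}\label{rem:K}
BGZ note without proof that it is enough to have
$\Prob(\|\tmu-\bmu\|\le c\,\delta_n)\to1$ for a suitable $c$, which they
expect to involve unknown quantities. Theorem~\ref{thm:main} shows that the
known value $c=l$ works. No larger value does. Indeed, if $c>l$ and $\tmu$
differs from $\bmu$ by $c\,\delta_n$ in one coordinate, then
$\|\hmu-\bmu\|\ge(c-l)\delta_n$, whereas the rate in the theorem is
$o(\delta_n)$ when $\sqrt n\,\delta_n^2\to\infty$.
\end{remark}

\begin{remark}\label{rem:Op}
Section~2 of BGZ words the definition of $O_p$ with one fixed constant and
probability tending to one. Their proof uses the usual definition, and the
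theorem has to be read that way. To see this, take $D=[-1,1]$, $f(x)=-x^2$,
$\alpha=3$, $\tilde\mu\equiv0$, $\delta_n=n^{-1/6}$ and $N(0,\sigma^2)$
errors. The fit interpolates the three sample means, so
$\hat M-M\ge\hat f(0)\sim N(0,\sigma^2/n_3)$. Hence
$\Prob(\hat M-M>tn^{-1/2})$ stays away from zero for each fixed $t$.
\end{remark}

\section{Proofs}\label{sec:proofs}

One lemma is needed. It says that a polynomial which is small on the grid is
small, and varies slowly, on the cube.

\begin{lemma}\label{lem:grid}
There is a constant $K=K(\alpha,d)$ with the following property. For every
grid $G=\ba+\delta J$ with $\ba\in\R^d$ and $\delta>0$, every
$p\in\mathcal P$ and all $\bx,\by\in C(\ba,l\delta)$,
\[
|p(\bx)|\le K\|p\|_G,\qquad
|p(\bx)-p(\by)|\le K\delta^{-1}\|p\|_G\,\|\bx-\by\|.
\]
\end{lemma}

\begin{proof}
Replacing $p$ by $p(\ba+\delta\,\cdot)\in\mathcal P$, we may assume that
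$\ba=\mathbf 0$ and $\delta=1$. Suppose that $p$ vanishes on $J$. With the
other coordinates held at grid values, $p$ is a polynomial in $x_1$ of degree
at most $2l$ with $2l+1$ roots, so it vanishes for all real $x_1$. Freeing
$x_2,\ldots,x_d$ in turn in the same way gives $p=0$. Thus $\|\cdot\|_J$ is a
norm on $\mathcal P$. All norms on this finite-dimensional space are
equivalent, so for some $K$,
\[
\max_{[-l,l]^d}\bigl(|p|+\|\nabla p\|\bigr)\le K\|p\|_J,\qquad p\in\mathcal P.
\]
This gives the first bound and, by the mean value theorem, the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $T=T_{\bmu}$ and $\Delta=\hat f-T\in\mathcal P$. Choose $\lambda>0$ with
$\lambda_{\max}(Hf(\bmu))\le-4\lambda$. By (A2), $\nabla f(\bmu)=\mathbf 0$,
so $T(\bx)-M$ is a quadratic form bounded above by $-2\lambda\|\bx-\bmu\|^2$,
plus terms of degree at least three in $\bx-\bmu$. Hence there is a
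$\kappa\in(0,\varepsilon]$ such that
\begin{equation}\label{eq:peak}
T(\bx)\le M-\lambda\|\bx-\bmu\|^2,\qquad \bx\in B(\bmu,\kappa).
\end{equation}
The cube $C_n$ has diameter $h_n=2l\sqrt d\,\delta_n$. Take $n$ so large that
$h_n\le\kappa$, and work on the event $\{\bmu\in C_n\}$. On this event
$C_n\subset B(\bmu,h_n)\subset B(\bmu,\kappa)\subset D^\varepsilon$.

Let $\bar Y(\bx)$ and $\bar\xi(\bx)$ be the averages of the $n_3$ responses
and the $n_3$ errors at the point $\bx\in G_n$, so that $\bar Y=f+\bar\xi$ on
$G_n$. The residual sum of squares of $p\in\mathcal P$ equals
$n_3|J|\,\|\bar Y-p\|_{G_n}^2$ plus a term free of $p$. As a function on
$G_n$, the fit $\hat f$ is therefore the orthogonal projection of $\bar Y$
onto $\mathcal P$. Since $T\in\mathcal P$, the projection of $\bar Y-T$ is
$\Delta$. A projection does not increase the norm, so (A1) with $\by=\bmu$
gives
\begin{equation}\label{eq:proj}
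\|\Delta\|_{G_n}\le\|\bar\xi+(f-T)\|_{G_n}
\le\|\bar\xi\|_{G_n}+Lh_n^\alpha=:e_n.
\end{equation}

Because $\bmu\in C_n$, we have $\hat M\ge\hat f(\bmu)=M+\Delta(\bmu)$. On the
other hand, $\hat M=T(\hmu)+\Delta(\hmu)$, and \eqref{eq:peak} applies to
$\hmu$. Thus
\begin{equation}\label{eq:sandwich}
\Delta(\bmu)\le\hat M-M\le\Delta(\hmu)-\lambda\|\hmu-\bmu\|^2.
\end{equation}
By \eqref{eq:proj} and Lemma~\ref{lem:grid}, $|\Delta|\le Ke_n$ on $C_n$, so
\eqref{eq:sandwich} places $\hat M-M$ in $[-Ke_n,Ke_n]$. Comparing the two
ends of \eqref{eq:sandwich} and using the second bound of the lemma, we also
get
\[
\lambda\|\hmu-\bmu\|^2\le\Delta(\hmu)-\Delta(\bmu)
\le K\delta_n^{-1}e_n\|\hmu-\bmu\|.
\]
Therefore, on the event $\{\bmu\in C_n\}$,
\begin{equation}\label{eq:final}
|\hat M-M|\le Ke_n,\qquad \|\hmu-\bmu\|\le\frac{Ke_n}{\lambda\delta_n}.
\end{equation}

Finally, $\|\bar\xi\|_{G_n}^2$ is the mean over $\bj\in J$ of
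$(n_3^{-1}\sum_k\xi_{\bj,k})^2$, so its expectation is at most
$\sigma^2/n_3=O(n^{-1})$. By Markov's inequality,
$e_n=O_p(n^{-1/2}+\delta_n^\alpha)$. The theorem follows from
\eqref{eq:final} and \eqref{eq:cover}.
\end{proof}

\begin{remark}\label{rem:finite}
The proof gives a bound for finite samples. If $h_n\le\kappa$ and $t>0$, then
with probability at least $\Prob(\bmu\in C_n)-t^{-2}$,
\[
\max\bigl\{|\hat M-M|,\ \lambda\delta_n\|\hmu-\bmu\|\bigr\}
\le K\bigl(t\sigma n_3^{-1/2}+Lh_n^\alpha\bigr).
\]
Smoothness entered only through (A1) at $\by=\bmu$. The radius $\kappa$ can be
chosen in terms of $\alpha$, $d$, $\varepsilon$, $\lambda$ and a bound on
$|\bD^{\bi}f(\bmu)|$ for $3\le|\bi|\le r$. The theorem is thus uniform over
any class on which these quantities and $L$ are fixed and \eqref{eq:cover}
holds uniformly. This covers the uniform version in Remark~1 of BGZ.
\end{remark}

\begin{remark}\label{rem:deriv}
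The rates for higher derivatives in Remark~7 of BGZ follow as well. For
$2\le|\bi|\le r$, write
\[
\bD^{\bi}\hat f(\hmu)-\bD^{\bi}f(\bmu)
=\bD^{\bi}\Delta(\hmu)+\bigl[\bD^{\bi}T(\hmu)-\bD^{\bi}T(\bmu)\bigr].
\]
Adding $|\bD^{\bi}p|$ to the norm used in Lemma~\ref{lem:grid} shows that, on
$\{\bmu\in C_n\}$, the first term is $O(e_n\delta_n^{-|\bi|})$. The second is
$O(e_n\delta_n^{-1})$ by \eqref{eq:final}, since $\bD^{\bi}T$ is Lipschitz on
$B(\bmu,\kappa)$. The error is therefore
$O_p(n^{-1/2}\delta_n^{-|\bi|}+\delta_n^{\alpha-|\bi|})$.
\end{remark}

\end{document}
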